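\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf Hawking Noise of Primordial Black Holes, Quantum-Gravitational Corrections, Inflationary Perturbations and Non-Gaussianity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a massless scalar field around a small black hole during inflation, with the temperature of the hole corrected by the Generalized Uncertainty Principle (GUP). Using the exact Schwarzschild--de Sitter and Reissner--Nordstr\"om--de Sitter metrics, we prove that the late-time power spectrum has a correction of first order in $GMH$, and that the whole of it is due to Hawking radiation. Earlier perturbative calculations left this radiation out. The correction is a Brownian motion in the logarithm of the distance from the hole. For a neutral hole its variance is $(H/2\pi)^2GMH$ per e-fold. We then obtain the first-order bispectrum of a cubic self-interaction, which is the sum of a rational term due to the metric and a Hawking term. For a dilute gas of holes we find all cumulants of the Hawking noise. The GUP multiplies the Hawking terms of the spectrum and bispectrum by $\exp(-W/2)$, where $W$ is a value of the Lambert function, and the $2m$-point cumulant by $\exp(-mW/2)$. These results replace the uniform enhancement factors recently proposed for such holes. If the hole evaporates down to a remnant, the GUP lowers the total noise instead.
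\end{abstract}

\noindent PACS: 98.80.Cq, 04.70.Dy, 04.62.+v\\
Key words: primordial black holes; inflationary cosmology; Hawking radiation; quantum-gravitational corrections; non-Gaussianity

\section{Introduction}

Primordial black holes (PBHs) form when dense regions of the early Universe collapse \cite{CH}. A hole formed before inflation disturbs the fluctuations that later leave the Hubble radius. For a hole of mass $M$ and a Hubble rate $H$, the disturbance is measured by
\begin{equation}
\eps=GMH\ll1 .
\end{equation}

Prokopec and Reska \cite{PR} expanded the scalar propagator to first order in $\eps$. They estimated that Hawking radiation does not affect the leading order. Cho, Ng and Wang \cite{CNW} found a first-order term that depends on the time at which the perturbation is switched on. Firouzjahi, Karami and Rostami \cite{FKR} used the vacuum selected by the usual contour rotation. They found no first-order term and concluded that the effect starts at $\eps^2$. These three calculations perturb the metric and omit the radiation of the hole. The radiation is included in the studies \cite{AT,NPA} of the Unruh state, which found linear growth in time of the two-point function. The four-dimensional study \cite{NPA} concerns the $s$-wave between the two horizons.

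Shalyt-Margolin \cite{SM} considered the quantum-gravitational corrections (QGCs) that the GUP \cite{Nou} gives to such holes. He postulated that QGCs leave the product $r_MH$ unchanged, where $r_M=2GM$. It then follows that every power spectrum is multiplied by $e^{-W}$ and every bispectrum by $e^{-2W}$, with $W<0$ defined in (\ref{gup}) below. These factors do not depend on the wavelength or on the distance from the hole, and they persist as $\eps\to0$.

Here the effect of the hole and of its QGCs is derived from the field equation, without that postulate. We obtain:

\smallskip\noindent{\bf a)} the late-time spectrum on the exact black hole metric, with a proved remainder $O(\eps^2)$. The first-order term is nonzero and is proportional to the temperature times the horizon area (Theorem 1);

\noindent{\bf b)} the tree-level bispectrum of a cubic interaction to first order in $\eps$ (Proposition 2). We know of no earlier calculation of it;

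\noindent{\bf c)} all cumulants of the noise emitted by a dilute gas of holes, including a nonzero trispectrum for a free field;

\noindent{\bf d)} the size and sign of the QGCs to these quantities. Results a)--c) hold for every subextremal charge, a case posed as problem 7.3 in \cite{SM}.

\smallskip
Several ingredients are known. Goldberger and Rothstein \cite{GR} showed that in flat space a Schwarzschild hole acts on long waves as a white noise of strength $2r_M$. Greybody factors of small de Sitter holes were obtained in \cite{Bra,Cri}. The continuation to imaginary time used below follows Maldacena \cite{Mal}.

Section 2 fixes the metric and the state. Section 3 proves the formula for the spectrum. Section 4 describes the Hawking noise of stationary and evaporating holes. Section 5 treats non-Gaussianity and compares the results with \cite{SM}. We put $c=\hbar=1$, and $H=1$ unless $H$ is written.

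\section{PBHs in de Sitter Space and the State of the Field}

The metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with
\begin{equation}
\Delta\equiv r^2f=r^2-2\eps r+q^2\eps^2-r^4,\qquad 0\le q<1,\qquad \nu=\sqrt{1-q^2}.
\end{equation}
Here $q$ is the charge in units of the mass, and $q=0$ is Schwarzschild--de Sitter. For small $\eps$ all zeros of $\Delta$ are real. The event horizon is at $r_b=(1+\nu)\eps+O(\eps^3)$. The cosmological horizon is at $r_c=1-\eps+O(\eps^2)$ and has surface gravity $\kappa$. The area $A=4\pi r_b^2$ and the Hawking temperature $T_H=f'(r_b)/4\pi$ satisfy
\begin{equation}\label{AT}
AT_H=\Delta'(r_b)=2\nu\eps+O(\eps^3).
\end{equation}

We let the hole radiate at a temperature $T=\vt T_H$. For a neutral hole the GUP of \cite{Nou} gives
\begin{equation}\label{gup}
\vt=e^{-W/2}=1+\frac{\alpha}{2e}+\frac{5\alpha^2}{8e^2}+\dots,\qquad W=W_0(-\alpha/e),\qquad \alpha=\Big(\frac{M_0}{M}\Big)^2 .
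\end{equation}
Here $W_0$ is the principal branch of the Lambert function and $M_0$ is the minimal mass. Thus $1<\vt\le\sqrt e$. The semiclassical case is $\vt=1$, and $\vt=0$ is a hole that does not radiate.

\medskip\noindent{\bf Remark 2.1.} {\it The field $\phi$ is a neutral, massless, minimally coupled test field. QGCs enter only through $T$, as in prescription (a) of Remark 2.2 in \cite{SM}. Except in Section 4.2 the metric is fixed, which requires the lifetime of the hole to exceed the period considered.}

\medskip
For $\phi=e^{-i\om t}Y_{\ell m}R(r)$ the wave equation is
\begin{equation}\label{rad}
(\Delta R')'+\Big(\frac{\om^2r^4}{\Delta}-\ell(\ell+1)\Big)R=0 .
\end{equation}
Put $dr_*=dr/f$ and $u=t-r_*$. Define the solution $R^{\rm in}$ and the greybody factor $\gamma$ by
\begin{equation}\label{in}
R^{\rm in}\simeq\begin{cases}e^{-i\om r_*},& r\to r_b,\\[1mm]
\dfrac{r_b}{r_c}\big(c_-e^{-i\om r_*}+c_+e^{i\om r_*}\big),& r\to r_c,\end{cases}
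\qquad \gamma=|c_-|^{-2}.
\end{equation}
The flux $\Delta\Im(\bar RR')$ is constant, so $|c_-|^2-|c_+|^2=1$. Let $e^{i\om r_*}Z(r)$ be the solution with $Z$ smooth at $r_c$ and $Z(r_c)=1/r_c$. Up to phases, the normalized modes leaving the past event horizon and the past cosmological horizon are
\begin{align}
\psi^b_\om&=\Big(\frac{\gamma}{4\pi\om}\Big)^{1/2}e^{-i\om u}Z(r)Y_{\ell m},&&\om>0,\label{psib}\\
\psi^c_\om&=\big[4\pi\om(1-e^{-2\pi\om/\kappa})\big]^{-1/2}e^{-i\om t}\,\frac{R^{\rm in}(r)}{c_-r_b}\,Y_{\ell m},&&\om\in\mathbb R .\label{psic}
\end{align}
The modes $\psi^c$ are continued to $r>r_c$ at fixed $u$, passing below $r_c$ in the complex plane. This multiplies their incoming part by $e^{-\pi\om/\kappa}$ and makes them positive-frequency in the Kruskal coordinate. The two-point function is
\begin{equation}\label{state}
\langle\phi\phi'\rangle=\sum_{\ell m}\Big\{\int_{-\infty}^\infty\! d\om\,\psi^c\bar\psi^{c\prime}
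+\int_0^\infty\! d\om\,\big[(1+n)\psi^b\bar\psi^{b\prime}+n\,\bar\psi^b\psi^{b\prime}\big]\Big\},\qquad n=\frac1{e^{\om/T}-1},
\end{equation}
where a prime marks the second point. For $\vt=1$ this is the Unruh state \cite{Unr,GH,HWZ}.

The end of inflation is $r\to\infty$. There $t$ is a spatial coordinate, and the comoving distance from the hole is $\rho=e^{-t}$. The spectrum $P_\ell(\om)$ is defined by
\begin{equation}
\langle\phi\phi'\rangle\big|_{r=\infty}=\sum_{\ell m}\int\frac{d\om}{2\pi}\,P_\ell(\om)\,(\rho/\rho')^{i\om}\,Y_{\ell m}\bar Y'_{\ell m}.
\end{equation}

\section{The Shift of the Power Spectrum}

{\bf Theorem 1.} {\it Fix $\ell\ge0$ and $q\in[0,1)$. As $\eps\to0$,
\begin{equation}\label{main}
P_\ell(\om)=\frac1{16}\left|\frac{\Gamma\big(\frac{\ell+i\om}2\big)}{\Gamma\big(\frac{\ell+3+i\om}2\big)}\right|^2
+\delta_{\ell0}\,\frac{\nu\vt\,\eps}{\pi\om^2}+O(\eps^2),
\end{equation}
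uniformly for $\om$ in compact subsets of $\mathbb R\setminus\{0\}$ and for bounded $\vt\ge0$.}

\medskip
The first term is the de Sitter spectrum $1/2k^3$ in this basis. The second is $\delta_{\ell0}AT/2\pi\om^2$ to the stated accuracy. The proof occupies Sections 3.1--3.3.

\subsection{An exact formula}

Continue $R^{\rm in}$ through $\Im r<0$. The exponents of (\ref{rad}) at infinity are $0$ and $3$, and substitution shows that no logarithm occurs:
\begin{equation}\label{inf}
\frac{R^{\rm in}}{c_-r_b}=c_\infty\Big(1+\frac{\om^2+\ell(\ell+1)}{2r^2}+\frac{\beta}{r^3}+\dots\Big).
\end{equation}
On passing below $r_c$ the coordinate $r_*$ acquires the imaginary part $-\pi/2\kappa$. Equating the flux just beyond $r_c$ with the flux at infinity gives
\[
\om\big[(1-\gamma)e^{\pi\om/\kappa}-e^{-\pi\om/\kappa}\big]=3|c_\infty|^2\Im\beta .
\]
Since $u$ is held fixed, $|e^{-i\om t}|^2=e^{-\pi\om/\kappa}$ beyond $r_c$. Inserting (\ref{psib}) and (\ref{psic}) in (\ref{state}) we find, whenever $\Im\beta\neq0$,
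\begin{equation}\label{exact}
P_\ell(\om)=\frac1{6\Im\beta}\Big(1-\frac{\gamma}{1-e^{-2\pi\om/\kappa}}\Big)
+\frac{\gamma\,|Z(\infty)|^2}{2|\om|}\big(n(|\om|)+\theta(\om)\big),
\end{equation}
where $\theta$ is the step function. The temperature enters only through $n$. So at any fixed mass, raising $T$ raises $P_\ell$.

\subsection{The solution near the hole}

The function $y=\Delta R^{{\rm in}\,\prime}/R^{\rm in}$ obeys the Riccati equation
\begin{equation}\label{ric}
y'=\ell(\ell+1)-\frac{\om^2r^4+y^2}{\Delta}.
\end{equation}
Let $\Delta_0=r^2(1-r^2)$, and let $R_0=r^\ell(1+O(r^2))$ be the regular solution of (\ref{rad}) for $\eps=0$. Put
\begin{equation}\label{y01}
y_0=\Delta_0\frac{R_0'}{R_0},\qquad
y_1=-\frac1{R_0^2}\int_0^r\frac{2s\,(\om^2s^4+y_0^2)R_0^2}{\Delta_0^2}\,ds .
\end{equation}
Then $y_a=y_0+\eps y_1$ solves (\ref{ric}) formally to first order in $\eps$. For $\ell\ge1$ we have $y_0=\ell r+O(r^3)$ and $y_1=-\ell+O(r^2)$. For $\ell=0$ we have $y_0=O(r^3)$ and $y_1=O(r^2)$.

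\medskip\noindent{\bf Lemma.} {\it There is a small $\delta>0$, independent of $\eps$, such that $y(\delta)=y_a(\delta)+O(\eps^2)$ and $|R^{\rm in}(\delta)|\ge{\rm const}\cdot\eps^{-\ell}$. For $\ell=0$, moreover, $|R^{\rm in}(\delta)|=R_0(\delta)+O(\eps)$.}

\medskip\noindent{\it Proof.} With $x=r/\eps$ and $\tilde\Delta=x^2-2x+q^2-\eps^2x^4$, equation (\ref{rad}) becomes
\[
(\tilde\Delta R_x)_x+\big(\eps^2\om^2x^4/\tilde\Delta-\ell(\ell+1)\big)R=0 .
\]
Up to a constant phase, $R^{\rm in}$ is the Frobenius solution at $r_b/\eps$ with leading coefficient $1$ and exponent $-i\om r_b^2/\Delta'(r_b)=O(\eps)$. This solution is analytic in $\eps$. At $\eps=0$ it is the Legendre polynomial $\mathsf P_\ell((x-1)/\nu)$.

Fix a large number $L$ and put $d=y-y_a$. For $\ell\ge1$ it follows that
\[
y(L\eps)=\eps\big[\ell(L-1)+O(1/L)\big]+O(\eps^2),
\]
so $|d(L\eps)|\le\eps$ for large $L$ and small $\eps$. For $\ell=0$ it follows that $d(L\eps)=O(\eps^2)$.

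On the interval $L\eps\le r\le\delta$ we have $1/\Delta=1/\Delta_0+2\eps r/\Delta_0^2+O(\eps^2/r^4)$. Hence
\[
d'=-\frac{2y_a+d}{\Delta}\,d-\mathcal E,\qquad
|\mathcal E|\le\begin{cases}C\eps^2/r^2,&\ell\ge1,\\ C\eps^2,&\ell=0,\end{cases}
\]
where $\mathcal E$ is the residual of $y_a$ in (\ref{ric}). The constant $C$ does not depend on $L$ or $\delta$, once $L$ is large and $\delta$ is small.

Let $\ell\ge1$. As long as $|d|\le r/8$, we have $\Re(2y_a+d)/\Delta\ge3/(2r)$. Therefore
\[
|d(r)|\le\eps\Big(\frac{L\eps}r\Big)^{3/2}+\frac{C\eps^2}{r^{3/2}}\int_0^r\frac{ds}{\sqrt s}\le\frac{(L+2C)\eps^2}{r}.
\]
For large $L$ the right side is less than $r/8$ on the whole interval. By continuity the bound holds up to $r=\delta$.

Let $\ell=0$ and fix a large $C'$. As long as $|d|\le C'\eps^2$, the integral of $|2y_a+d|/\Delta$ is $O(\delta^2+C'\eps)$, which is less than $1$. Gronwall's inequality gives $|d|\le e\,(|d(L\eps)|+C\eps^2)<C'\eps^2$. Again the bound holds up to $\delta$.

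Finally, integrate $(\ln R^{\rm in})'=y/\Delta$ from $L\eps$ to $\delta$. The integrand is $\ell/r+O(r+\eps/r^2)$ for $\ell\ge1$, and $R_0'/R_0+O(\eps+\eps^2/r^2)$ for $\ell=0$. This gives the statements about $|R^{\rm in}(\delta)|$. $\square$

\subsection{Proof of Theorem 1}

{\bf The coefficient $\beta$.} Follow the arc $|r|=\delta$ from $\delta$ to $-i\delta$, and then the imaginary axis to $-i\infty$. For $r=-i\zeta$ and $\eps=0$, equation (\ref{rad}) reads
\[
\big(\zeta^2(1+\zeta^2)R_\zeta\big)_\zeta=\Big(\frac{\om^2\zeta^2}{1+\zeta^2}+\ell(\ell+1)\Big)R .
\]
So $i^\ell R_0$ is positive and increasing in $\zeta$, and $R_0$ has no zero on the path. Explicitly,
\[
i^\ell R_0=\zeta^\ell(1+\zeta^2)^{i\om/2}\,{}_2F_1\Big(\frac{\ell+i\om}2,\frac{\ell+3+i\om}2;\ell+\frac32;-\zeta^2\Big).
\]
The expansion of ${}_2F_1$ at infinity and $\zeta^{-3}=ir^{-3}$ give the de Sitter value
\begin{equation}\label{beta0}
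\beta_0=\frac{8i}3\left|\frac{\Gamma\big(\frac{\ell+3+i\om}2\big)}{\Gamma\big(\frac{\ell+i\om}2\big)}\right|^2 .
\end{equation}

Along this path equation (\ref{rad}) is analytic in $\eps$, and so is its Frobenius basis at infinity. The Lemma therefore gives $\beta=\beta_0+\eps\beta_1+O(\eps^2)$, where $\beta_1$ is determined by $y_1$. By (\ref{inf}),
\[
y=[\om^2+\ell(\ell+1)]\,r+3\beta+O(1/r),
\]
so $3\beta_1=y_1(-i\infty)$. Take the integral in (\ref{y01}) along the imaginary axis. There $s\,ds$, $s^4$, $y_0^2$, $R_0^2$ and $\Delta_0$ are all real. Hence $\beta_1$ is real, and
\begin{equation}\label{imb}
\Im\beta=\Im\beta_0+O(\eps^2).
\end{equation}

\noindent{\bf The greybody factor.} For real $r\ge\delta$, equation (\ref{rad}) and its Frobenius basis at $r_c$ are also analytic in $\eps$. The real solution $R_0$ contains a nonzero incoming wave at $r=1$. So the Lemma gives $|c_-|r_b\ge{\rm const}\cdot\eps^{-\ell}$, that is, $\gamma=O(\eps^{2\ell+2})$.

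For $\ell=0$ and $\eps=0$ the solutions are elementary, with $r_*={\rm artanh}\,r$:
\begin{equation}\label{elem}
Z=\frac{1/r+i/\om}{1+i/\om},\qquad
R_0=\frac{e^{i\om r_*}(1/r+i/\om)-e^{-i\om r_*}(1/r-i/\om)}{2i(\om+1/\om)} .
\end{equation}
At $r=1$ the incoming wave in $R_0$ has modulus $1/(2\sqrt{1+\om^2})$. By the last statement of the Lemma,
\begin{equation}\label{grey}
\gamma=4r_b^2(1+\om^2)\big(1+O(\eps)\big),\qquad |Z(\infty)|^2=\frac{1+O(\eps)}{1+\om^2}.
\end{equation}
The limit of this $\gamma$ as $\om\to0$ agrees with \cite{Bra,Cri}.

\medskip\noindent{\bf The spectrum.} By (\ref{beta0}), (\ref{imb}) and $\gamma=O(\eps^2)$, the first term of (\ref{exact}) is the de Sitter spectrum plus $O(\eps^2)$. In the second term $|n-T/|\om||\le1/2$ and $T=O(1/\eps)$. This term is $O(\eps^{2\ell+1})$ for $\ell\ge1$. For $\ell=0$ it equals $2r_b^2T/\om^2+O(\eps^2)$ by (\ref{grey}). Together with (\ref{AT}) this proves (\ref{main}). $\square$

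\medskip\noindent{\bf Remark 3.1.} {\it For $\vt=0$ the theorem confirms the first-order cancellation found in \cite{FKR}, now on the exact metric and with an error bound. The radiation nevertheless contributes at first order. The transmission probability is only $O(\eps^2)$, but modes with $\om\sim H$ have occupation number $T/\om=O(1/\eps)$.}

\section{Hawking Noise}

\subsection{The stationary picture}

The $n$-dependent part of (\ref{state}) is a real, symmetric, positive kernel. It is therefore the covariance of a classical Gaussian solution $\chi$, which adds independently to the quantum field of the $\vt=0$ state. At fixed $r$ and to first order in $\eps$ only $\ell=0$ contributes. By (\ref{psib}), (\ref{elem}) and (\ref{grey}) the covariance is
\[
\mathcal N\int\frac{d\om}{2\pi}\,g_\om\bar g'_\om,\qquad
g_\om=\frac{e^{-i\om u}}{4\pi}\Big(\frac1r+\frac i\om\Big),\qquad \mathcal N=2AT=4\nu\vt\eps .
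\]
Equivalently,
\begin{equation}\label{chi}
\chi=\frac1{4\pi}\Big(\frac{\xi(u)}r+\int^u\xi(t)\,dt\Big),\qquad \langle\xi(t)\xi(t')\rangle=\mathcal N\delta(t-t').
\end{equation}
This is the retarded de Sitter field of a point source $\xi$. The description applies at frequencies well below $T$. For $\nu=\vt=1$ the strength $\mathcal N=2r_M$ is that of \cite{GR}.

The second term of (\ref{chi}) is absent in flat space, and it survives to the end of inflation. Restoring $H$,
\begin{equation}\label{brown}
\big\langle[\chi(\rho_1)-\chi(\rho_2)]^2\big\rangle=\Big(\frac H{2\pi}\Big)^2\nu\vt\,GMH\,\Big|\ln\frac{\rho_1}{\rho_2}\Big| .
\end{equation}
The imprint of the hole is thus spherically symmetric, and is a Brownian motion in $\ln\rho$. Its variance has the logarithmic profile found in \cite{FKR} at order $\eps^2$, but with a coefficient of order $\eps$.

We also need $\chi$ in Fourier space. Let $\eta$ be conformal time, $\tau=-\eta$, and
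\[
K_k(\tau)=(1-ik\tau)e^{ik\tau},\qquad j(x)=\sin x-x\cos x,
\]
so that $\Im K_k(\tau)=j(k\tau)$. Label the emission time by $s=e^{-t}$. Then
\begin{equation}\label{chik}
\chi_\bk(\tau)=\int_\tau^\infty\frac{ds}s\,\xi\,G_k(\tau,s),\qquad G_k(\tau,s)=\frac{\Im[K_k(s)\bar K_k(\tau)]}{k^3}.
\end{equation}
At $\tau\to0$ the covariance is
\begin{equation}\label{C}
\langle\chi_\bk\chi_{\bk'}\rangle=C(k,k')=\frac1{k^3k'^3}\int_0^\infty\frac{ds}s\,\mathcal N\,j(ks)\,j(k's).
\end{equation}
For constant $\mathcal N$ we define such integrals with a convergence factor $e^{-0^+s}$. With $k_\pm=k\pm k'$,
\[
2j(ks)j(k's)=\cos k_-s-\cos k_+s+s\,(k_-\sin k_-s-k_+\sin k_+s)+kk's^2(\cos k_-s+\cos k_+s).
\]
Integrating term by term gives $C=\mathcal N\,I(k,k')/k^3k'^3$ for $k\ne k'$, where
\begin{equation}\label{I}
I(k,k')=\frac12\ln\frac{k+k'}{|k-k'|}-\frac{kk'}2\Big(\frac1{(k-k')^2}+\frac1{(k+k')^2}\Big).
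\end{equation}

\subsection{Black hole evaporation}

Now let a neutral hole evaporate during inflation. We make two further assumptions. The evaporation is slow on the time scale $1/T$, so that (\ref{chi}) holds with the instantaneous $\mathcal N=2AT=4GM\vt$. The remnant of mass $M_0$ does not radiate.

At the end of inflation $\chi$ is then constant inside the last emitted light cone, and its variance there is $(H^2/4\pi)^2\int\mathcal N\,dt$. Put $w=-W\in(0,1]$, so that $\alpha e^{w}=ew$. The evaporation law of \cite{Nou}, used in Section 3.2 of \cite{SM}, takes the form
\[
\frac{dM}{dt}=-\frac{\pi^2}{480\,G^2M^2}\,e^{2w}\Big(1-\frac{5w}{21}\Big).
\]
The semiclassical law has $w=0$ and $M_0=0$. Changing the integration variable from $t$ to the mass gives
\begin{equation}\label{evap}
\frac{\langle\chi^2\rangle_{\rm GUP}}{\langle\chi^2\rangle_{\rm semicl}}
=\frac4{M^4}\int_{M_0}^M\frac{e^{-3w(m)/2}}{1-5w(m)/21}\,m^3\,dm=1-\frac{53}{21e}\,\alpha+O(\alpha^2\ln\alpha).
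\end{equation}
The convex function $e^{-3w/2}$ equals $1-5w/21$ at $w=0$ and lies below it at $w=1$. So the ratio (\ref{evap}) is less than $1$ for every $M>M_0$. The corrected hole is noisier at each mass, but its shorter life outweighs this.

\medskip\noindent{\bf Remark 4.1.} {\it Formula (\ref{evap}) concerns the noise only. The changing metric of an evaporating hole makes a separate contribution to the spectrum, which we have not computed.}

\section{Non-Gaussianity}

\subsection{Self-interaction of the field}

Add the potential $V=\lambda\phi^3/6$ and evaluate correlators at a late time $\tau_0=e^{-N}$. Without the hole the three-point function is $(2\pi)^3\delta^3(\sum\bk_i)B_{\rm dS}$, where \cite{FRS}
\begin{equation}\label{BdS}
B_{\rm dS}=-\frac{\lambda N}3\sum_{i<l}P(k_i)P(k_l)+O(N^0),\qquad P(k)=\frac1{2k^3}.
\end{equation}

A hole at the origin breaks momentum conservation. Let $Q=|\bk_1+\bk_2+\bk_3|$ and define
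\[
p_1=|\bk_2+\bk_3|,\qquad E_1=k_2+k_3,\qquad S_1=k_2^3+k_3^3,
\]
and cyclically. Let $\Phi(x)=\int_0^x(e^{it}-1)\,dt/t$.

\medskip\noindent{\bf Proposition 2.} {\it For a stationary hole and generic momenta, the term of order $\lambda\eps$ in the connected correlator $\langle\phi_{\bk_1}\phi_{\bk_2}\phi_{\bk_3}\rangle$ is
\begin{equation}\label{bisp}
\lambda H^2\eps\,\big(\mathcal B_g+\nu\vt\,\mathcal B_H\big).
\end{equation}
The metric contributes
\begin{equation}\label{Bg}
\mathcal B_g=\frac{\pi^2}{6Q^2k_1^3k_2^3k_3^3}\sum_i\frac{k_i^2(k_i-p_i)(k_i+3p_i)}{(k_i+p_i)^2},
\end{equation}
and Hawking radiation contributes
\begin{align}
\mathcal B_H&=-\frac2{k_1^3k_2^3k_3^3}\sum_i\frac1{p_i^3}\int_0^\infty\frac{ds}s\,j(k_is)\,U_i(s)\label{BH}\\
&=-\frac{2N}{3k_1^3k_2^3k_3^3}\sum_i\frac{S_i}{p_i^3}\,I(k_i,p_i)+O(N^0).\label{BHN}
\end{align}
With the index $i$ omitted, the kernel is
\begin{align}
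3U(s)={}&p\Big(p^2+\frac SE\Big)\sin Es+j(ps)\Big[S\ln\frac s{\tau_0}+\frac{2S}3+\frac{E^3}3+Ep^2\Big]\nonumber\\
&+\frac12\Im\Big\{K_p(s)\Big[(S-p^3)\,\Phi\big((E-p)s\big)+(S+p^3)\,\Phi\big(-(E+p)s\big)\Big]\Big\}.\label{U}
\end{align}}

The derivation is standard in-in perturbation theory, and we do not claim a uniform bound on the remainder. The vertex contains no derivatives, and the region $r=O(\eps)$ has volume $O(\eps^3)$. That region therefore does not contribute at first order, and the metric and the noise can be treated separately.

\medskip\noindent{\bf The metric term.} Set $\vt=0$. At fixed $r$ the modes $\psi^b$ then contribute $O(\eps^2)$. By the Lemma, the modes $\psi^c$ are to first order the solutions that are regular in the isotropic radius $r-\eps$, since this shift absorbs $y_1(0)=-\ell$. Their continuation to imaginary $r$ is the usual rotation of the time contour. We may thus use the vacuum wavefunction $\Psi$ on the McVittie form of the metric \cite{McV},
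\[
ds^2=a^2\Big[-\Big(1-\frac{2\eps}{a\rho}\Big)d\eta^2+\Big(1+\frac{2\eps}{a\rho}\Big)d\bx^2\Big],\qquad a=-\frac1\eta,\qquad \rho=|\bx| .
\]
With $\eta=iz$ and $z_0=i\tau_0$,
\begin{equation}\label{Psi}
\ln\Psi=\int_{z_0}^\infty\! dz\,d^3x\,\Big\{\frac1{2z^2}\Big[\Big(1-\frac{4i\eps z}\rho\Big)\phi_z^2+(\nabla\phi)^2\Big]
-\frac\lambda{6z^4}\Big(1-\frac{2i\eps z}\rho\Big)\phi^3\Big\}.
\end{equation}
The integrand is evaluated on the free classical solution with the given boundary value. For real $z_0$ this is a real function of $i\eps$. The $O(\eps)$ quadratic term is finite as $z_0\to0$. It is therefore a pure phase, in agreement with Theorem 1.

The unperturbed solution with boundary value $e^{i\bk\cdot\bx}$ is $(1+kz)e^{-kz}e^{i\bk\cdot\bx}$. The Fourier component $\varphi$ of its first-order correction, at momentum $\mathbf p$, obeys
\[
\varphi_{zz}-\frac2z\varphi_z-p^2\varphi=h\,z^2e^{-kz},\qquad h=\frac{16\pi i\eps k^3}{|\mathbf p-\bk|^2}.
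\]
The solution that vanishes at $z=0$ and at infinity is
\begin{align*}
\varphi&=\frac h{k^2-p^2}\Big\{z^2e^{-kz}+\frac{2\big[(1+kz)e^{-kz}-(1+pz)e^{-pz}\big]}{k^2-p^2}\Big\}\\
&=-\frac{h\,(k+2p)}{3(k+p)^2}\,z^3+O(z^4).
\end{align*}

The $O(\eps)$ part of the cubic integrand thus contains $z^{-3}$, $z^{-1}$ and regular terms. Its integral contains $z_0^{-2}$, $\ln z_0$ and a constant, each with an imaginary coefficient. Imposing the boundary value at $z_0$ instead of $0$ changes only the constant. Since $z_0^{-2}$ is real, the only contribution to $|\Psi|$ comes from the term $i\pi/2$ in $\ln z_0=\ln\tau_0+i\pi/2$.

The coefficient of $1/z$ has two sources: the $z^3$ term of $\varphi$, and the product of $-2i\eps z/\rho$ with the term $-k^2z^2/2$ of one leg. Take this leg to be $\bk_3$. Then $k=k_3$, $p=p_3$ and $|\mathbf p-\bk|=Q$. The coefficient of $\phi_{\bk_1}\phi_{\bk_2}\phi_{\bk_3}/z$ is
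\[
-\frac\lambda2\,\frac{4\pi i\eps}{Q^2}\Big[k^2-\frac{4k^3(k+2p)}{3(k+p)^2}\Big]
=\frac\lambda6\,\frac{4\pi i\eps}{Q^2}\,\frac{k^2(k-p)(k+3p)}{(k+p)^2}.
\]
Its contribution to $\ln|\Psi|^2$ is this expression times $-i\pi$. Summing over the six permutations and multiplying by $P(k_1)P(k_2)P(k_3)$ gives (\ref{Bg}).

\medskip\noindent{\bf The Hawking term.} For a given realization of $\chi$, the quantum field has the mass term $\lambda\chi$. The retarded function is $G_k$, and the symmetrized two-point function is $\Re[K_k(\tau)\bar K_k(\tau_0)]/2k^3$. To first order,
\[
\delta\langle\phi_{\bk_2}\phi_{\bk_3}\rangle=-\frac\lambda{2k_2^3k_3^3}\int_{\tau_0}^\infty\frac{d\tau}{\tau^4}\,\chi_{\bk_2+\bk_3}(\tau)\,
\Im\big[K_{k_2}(\tau)K_{k_3}(\tau)\bar K_{k_2}(\tau_0)\bar K_{k_3}(\tau_0)\big].
\]
Multiply by $\chi_{\bk_1}(\tau_0)$, average with (\ref{chi}) and (\ref{chik}), and add the cyclic permutations. Since $\mathcal N=4\nu\vt\eps$, the result is (\ref{BH}) with
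\[
U_1(s)=\int_{\tau_0}^s\frac{d\tau}{\tau^4}\,\Im\big[K_{p_1}(s)\bar K_{p_1}(\tau)\big]\,
\Im\big[K_{k_2}(\tau)K_{k_3}(\tau)\bar K_{k_2}(\tau_0)\bar K_{k_3}(\tau_0)\big].
\]

To evaluate this, note that $\bar K_k=K_{-k}$. For real $b_1,b_2,b_3$ with sum $\sigma$, differentiation verifies that
\begin{align*}
\int\frac{d\tau}{\tau^4}\prod_iK_{b_i}(\tau)={}&-\frac{e^{i\sigma\tau}}{3\tau^3}\Big[1-i\sigma\tau+\Big(\sum_ib_i^2-\sum_{i<l}b_ib_l\Big)\tau^2\Big]\\
&+\frac i3\Big(\sum_ib_i^3\Big)\big[\ln\tau+\Phi(\sigma\tau)\big].
\end{align*}
Apply this with $(b_1,b_2,b_3)=(-p,\pm k_2,\pm k_3)$ and let $\tau_0\to0$. There are four contributions to $3U$:
\begin{itemize}
\item The first line of the primitive gives $p(p^2+S/E)\sin Es$ at the upper limit.
\item At the lower limit its poles cancel between the two signs, leaving $j(ps)(S+E^3/3+Ep^2)$.
\item The second line gives the logarithm and the terms with $\Phi$ in (\ref{U}).
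\item The imaginary part $-S\tau_0^3/3$ of $\bar K_{k_2}(\tau_0)\bar K_{k_3}(\tau_0)$ gives $-S\,j(ps)/3$.
\end{itemize}
Their sum is (\ref{U}). The part proportional to $N$ is $NS\,j(ps)$, which with (\ref{I}) gives (\ref{BHN}). $\square$

\medskip\noindent{\bf Remark 5.1.} {\it The metric term can be checked against an exact solution. For $k_1,k_2\to0$ it tends to $(4\pi^2/3)\lambda\eps P(k_1)P(k_2)P(k_3)$. The two long modes act as a constant slope $V'$, so this predicts the mean profile $-(\eps V'/3)\ln\rho$.

The equation $\Box\phi=V'$ has the solution $\phi=vt+F(r)$ with $\Delta F'=V'r^3/3+{\rm const}$ \cite{GKT}. Regularity on both future horizons requires $fF'=v$ at $r_b$ and $fF'=-v$ at $r_c$. Hence
\[
v=-\frac{V'}3\,\frac{r_c^3-r_b^3}{r_c^2+r_b^2}=-\frac{V'}3\big(1-\eps+O(\eps^2)\big).
\]
At late times $r=a\rho$ and $t=-\ln\rho$. So $\phi=-(V'/3)(\ln a+\eps\ln\rho)+{\rm const}$, as predicted.}

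\subsection{A dilute gas of black holes}

Let the holes be Poisson distributed with comoving density $n_0$. Assume that they radiate independently on the de Sitter background from the start of inflation, $s=s_I$. The integral (\ref{C}) then ends at $s_I$ and converges. We consider wavenumbers with $ks_I\ll T/H$.

At fixed positions of the holes the total noise is Gaussian. A hole at $\mathbf y$ contributes the covariance $C_{\mathbf y}=C(k,k')e^{-i(\bk+\bk')\cdot\mathbf y}$. Campbell's formula for Poisson averages \cite{Kin} gives
\[
\ln\big\langle e^{i\int J\chi}\big\rangle=n_0\int d^3y\,\Big(e^{-C_{\mathbf y}[J,J]/2}-1\Big).
\]
Expanding in $J$ shows that the odd cumulants vanish, and that
\begin{equation}\label{cum}
\langle\chi_{\bk_1}\cdots\chi_{\bk_{2m}}\rangle_c=(2\pi)^3\delta^3\Big(\sum_i\bk_i\Big)\,n_0\sum_{\rm pairings}\ \prod_{(i,l)}C(k_i,k_l).
\end{equation}
For stationary holes the $2m$-point cumulant is proportional to $n_0(\nu\vt\eps)^m$. The case $m=1$ gives
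\begin{equation}\label{dP}
\frac{\delta P(k)}{P(k)}=\frac{8\nu\vt\eps\,n_0}{k^3}\int_0^{ks_I}\frac{j(x)^2}x\,dx>0 .
\end{equation}
The case $m=2$ gives a trispectrum even when $\lambda=0$. For the momenta $(\bk,-\bk,\bk',-\bk')$ it equals
\[
n_0\big[C(k,k)\,C(k',k')+2C(k,k')^2\big]>0 .
\]

Averaging the Hawking term of (\ref{bisp}) over the position of the hole sets $p_i=k_i$. At leading order in $N$ this gives
\begin{equation}\label{dB}
\delta B=-\frac{\lambda N}3\sum_{i<l}P(k_i)P(k_l)\Big[\frac{\delta P(k_i)}{P(k_i)}+\frac{\delta P(k_l)}{P(k_l)}\Big].
\end{equation}
This has the sign of (\ref{BdS}) for every triangle. Hawking radiation therefore increases the modulus of the bispectrum.

Formulas (\ref{cum})--(\ref{dB}) describe the noise. They do not include the change of the expansion rate by the gas, or transients from the onset of inflation.

\subsection{The effect of QGCs on non-Gaussianity}

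We now insert (\ref{gup}) and compare with the semiclassical value $\vt=1$, at the same $M$ and $H$. For one neutral stationary hole, Theorem 1 and Proposition 2 give
\begin{equation}\label{shift}
\delta_{\rm QGC}P_\ell=\big(e^{-W/2}-1\big)\frac{H^2\eps\,\delta_{\ell0}}{\pi\om^2},\qquad
\delta_{\rm QGC}\langle\phi\phi\phi\rangle=\big(e^{-W/2}-1\big)\lambda H^2\eps\,\mathcal B_H .
\end{equation}
For a gas of such holes, QGCs multiply (\ref{dP}) and (\ref{dB}) by $e^{-W/2}$, the trispectrum of the noise by $e^{-W}$, and its $2m$-point cumulant by $e^{-mW/2}$. All these factors exceed $1$.

So the conclusion of \cite{SM} that QGCs enhance non-Gaussianity holds for the noise of stationary holes. The uniform factors $e^{-W}$ and $e^{-2W}$ proposed there do not follow from the field equation at fixed $H$. The actual shifts are proportional to $GMH$, depend on the momenta, and vanish with the density of holes. For holes that evaporate to a remnant, (\ref{evap}) shows that QGCs change the variance of the noise in the opposite direction.

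\medskip\noindent{\bf Remark 5.2.} {\it Remark 2.2 of \cite{SM} treats two prescriptions as equivalent: (a) $T\to\vt T$ at fixed mass, and (b) $M\to M/\vt$ with the semiclassical temperature. They give the same temperature but different perturbations. At fixed $H$, prescription (a) multiplies the Hawking terms by $\vt$. Prescription (b) replaces $\eps$ by $\eps/\vt$ and so reduces every first-order term.}

\section{Conclusion and Further Steps}

The leading imprint of a small stationary black hole on the spectrum of a massless field comes from its Hawking radiation. It is of order $GMH$, one power lower than the metric effect found in \cite{FKR}, and it measures the product $AT$. In the bispectrum the metric and the radiation both contribute at this order, and only the radiation gives a term that grows with $N$.

The QGCs to these terms are small in realistic cases. For $H=10^{-6}m_p$ and $M=10^2m_p$, with $m_p$ the Planck mass, we have $\eps=10^{-4}$ and $\vt-1\sim10^{-5}$. We make no claim that they are observable. Three problems remain:

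\smallskip\noindent{\bf 6.1} Include the mixing of the inflaton with metric perturbations. This is needed for the gravitational and tensor bispectra discussed in \cite{SM}.

\noindent{\bf 6.2} Compute the contribution of the time-dependent metric of an evaporating hole (Remark 4.1).

\noindent{\bf 6.3} Determine $n_0$ from a formation mechanism. The formation probability studied in \cite{PR,SM} has not been reconsidered here.

\end{document}
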